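\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true, linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\p}{\partial}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\win}{w_{\mathrm{in}}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\title[The Optimal Smallness Condition]{The Optimal Smallness Condition in Linear Inviscid Damping: Critical Lengths and Resonance Chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine for which $L$ the shear flow $U(y)=y+c\sin y$, $0<c<1$, exhibits linear inviscid damping on $\T_L\times\R$. There is a single critical length $L_*$, given by the ground state of a Schr\"odinger operator. For $L<L_*$ damping holds, for $L=L_*$ the solution operator grows exactly like $\sqrt t$, and for every $L>L_*$ it grows exponentially along a resonance chain. The same is true for the approximate system of Deng and Zillinger. More generally, for every smooth bilipschitz profile, with no decay assumed of $U''$, we show that either damping holds at the optimal rates or the vorticity can grow at least like $\sqrt t$. Finally, every non-constant periodic perturbation of Couette flow is unstable on all sufficiently long tori.
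\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

This article concerns the large time behavior of solutions of
\begin{align}
\label{eq:main}
\p_t\omega+U(y)\p_x\omega-\beta(y)\p_x\Delta^{-1}\omega=0
\end{align}
on $\T_L\times\R$, where $\T_L=\R/L\Z$. For $\beta=U''$ these are the 2D Euler equations linearized at the shear flow $(U(y),0)$. The $x$-average of $\omega$ is conserved and we assume that it vanishes. We write $S(t)$ for the solution operator on $L^2$, $u=\nabla^\perp\Delta^{-1}\omega$ for the velocity and $W(t,x,y)=\omega(t,x+tU(y),y)$. At frequency $k$ in $x$ the evolution is generated by $-ik$ times the \emph{Rayleigh operator} $U+\beta(k^2-\p_y^2)^{-1}$.

We say that \emph{damping holds} if solutions behave as they do for Couette flow. That is, for every $s\geq0$ and $\omega_0\in H^s$ the function $W(t)$ converges in $H^s$ as $t\to\infty$, and for $t\geq0$
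\begin{align}
\label{eq:damping}
\begin{gathered}
\|W(t)\|_{H^s}\leq C_s\|\omega_0\|_{H^s},\\
\|u(t)\|_{L^2}\leq C\langle t\rangle^{-1}\|\omega_0\|_{H^1},\qquad
\|u_2(t)\|_{L^2}\leq C\langle t\rangle^{-2}\|\omega_0\|_{H^2}.
\end{gathered}
\end{align}

For bilipschitz profiles, damping was proved in \cite{Zil17} under a smallness condition involving $L$. To test whether such a condition is needed, Deng and Zillinger \cite{DZ19} considered the flow (E) below and replaced it by the model (M):
\begin{align*}
\text{(E)}\qquad &U=y+c\sin y, &&\beta=U''=-c\sin y, &&0<c<1,\\
\text{(M)}\qquad &U=y, &&\beta=-c\sin y, &&0<c\leq\tfrac12.
\end{align*}
(Their sign of $\beta$ is obtained by passing to $\omega(t,x+\pi t,y+\pi)$.) Their main theorem states that (M) is stable if $cL<\frac1{2\pi}$, and that a chain of resonances causes exponential growth if $c<\frac1{10}$ and $\frac{20}{\pi c}<L<\frac1{\pi c^2}$. It does not cover intermediate lengths, very long tori, or the Euler equations (E) themselves.

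Our first result treats both problems for all $L$. Let $\|f\|_{\mathcal G_{\theta,\rho}}$ denote the $L^2$ norm of $\exp(\rho(-\Delta)^{\theta/2})f$, computed in the coordinates $(x,U(y))$.

\begin{thm}
\label{thm:summary}
Consider \textup{(E)} or \textup{(M)}. The operator $-\p_y^2-\frac{c\sin y}{U(y)}$ on $L^2(\R)$ has exactly one negative eigenvalue $-k_*^2$, $k_*>0$. The length $L_*=2\pi/k_*$ satisfies $L_*\geq4/c$, and $L_*=4/c+O(1)$ as $c\to0$.
\begin{enumerate}
\item If $L<L_*$, damping holds. Moreover, $\|W(t)\|_{\mathcal G_{\theta,\rho}}\leq C\|\omega_0\|_{\mathcal G_{\theta,\rho}}$ uniformly in $t\geq 0$, for $0<\theta<1$ and all $\rho>0$, and for $\theta=1$ and all small $\rho>0$.
\item If $L=L_*$, then $C^{-1}\langle t\rangle^{1/2}\leq\|S(t)\|\leq C\langle t\rangle^{1/2}$ for all $t\geq0$, and there are smooth non-zero stationary solutions.
\item For every $0<k<k_*$ there is $\sigma(k)>0$ such that the eigenvalues of the Rayleigh operator are exactly $2\pi n\pm i\sigma(k)$, $n\in\Z$, and they are simple. If $L>L_*$, then for all $t\geq0$
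\begin{align*}
C^{-1}e^{\lambda t}\leq\|S(t)\|\leq Ce^{\lambda t},\qquad
\lambda=\max\{k\sigma(k):k\in\tfrac{2\pi}L\N,\ 0<k<k_*\}.
\end{align*}
Furthermore, $k\sigma(k)=k\log\frac{\pi c}{2k}+O(c^{3/2})$ uniformly in $0<k<k_*$.
\end{enumerate}
\end{thm}

Thus $cL<4$ implies damping, and $4$ is the best constant. Theorem \ref{thm:chain} shows that in the unstable range the solution is, up to a bounded error, a resonance chain which gains exactly the factor $e^{\sigma(k)}$ at each step.

Part of Theorem \ref{thm:summary} holds in much greater generality. We call $(U,\beta)$ \emph{admissible} if $U'$ and $\beta$ are real and bounded together with all their derivatives, $\inf U'>0$, and
\begin{align}
\label{eq:admissible}
\beta=\Gamma'\quad\text{for some function $\Gamma$ with}\quad 0\leq\Gamma\leq U'.
\end{align}
For the Euler equations \eqref{eq:admissible} always holds, with $\Gamma=U'$. A \emph{limit profile} $(\tilde U,\tilde\beta)$ is a locally uniform limit of a sequence $(U(\cdot+y_n)-U(y_n),\beta(\cdot+y_n))$, where constant sequences $y_n$ are allowed. Limit profiles are again admissible.

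\begin{thm}
\label{thm:general}
Let $(U,\beta)$ be admissible and $L>0$.
\begin{enumerate}
\item If no Rayleigh operator of a limit profile, with $0<k\in\frac{2\pi}L\N$, has an eigenvalue (real or not), then damping holds.
\item Otherwise $\sup_{0\leq t'\leq t}\|S(t')\|\geq C^{-1}\sqrt t$ for all $t\geq0$, and for every $s\geq0$ the norm of the map $H^s\ni\omega_0\mapsto u(t)\in L^2$ is bounded below uniformly in $t\geq0$.
\end{enumerate}
Let $k_*^2$ be the supremum of $-\inf\operatorname{spec}(-\p_y^2+\tilde\beta/\tilde U)$ over all limit profiles with $\tilde\beta(0)=0$, and $k_*=0$ if there are none. Then the first case occurs if $k_*L<2\pi$, and the second if $k_*L=2\pi$.
\end{thm}

In particular, the bound $\|S(t)\|=o(\sqrt t)$ already implies all of \eqref{eq:damping}. By Theorem \ref{thm:summary}, the rate $\sqrt t$ cannot be improved.

That the absence of eigenvalues implies damping was shown by Wei, Zhang and Zhao \cite{WZZ18} in a finite channel. On $\T\times\R$, Jia \cite{Jia22} proved it in Gevrey spaces for compactly supported $U''$. Embedded eigenvalues were studied by Stepin \cite{Ste96} and by Ren and Zhang \cite{RZ24}. The result closest to the second part of Theorem \ref{thm:general} is due to Li, Ren, Wang and Zhang \cite{LRWZ26}. For $U''\in H^4(\R)$ and a Rayleigh operator whose only eigenvalue is embedded, they show that $S(t)$ is unbounded. They obtain a rate, namely $t$, only if this eigenvalue is multiple.

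Locating the onset of instability by neutral modes goes back to Tollmien; see Lin \cite{Lin03} and Balmforth and Morrison \cite{BM99}. Hirota, Morrison and Hattori \cite{HMH14} count the unstable eigenvalues of monotone flows in a channel with finitely many inflection points. Sinambela and Zhao \cite{SZ23} describe the transition for a localized perturbation in a channel, up to slightly beyond the threshold. These results do not apply to (E), where $U''$ does not decay and every eigenvalue comes with infinitely many translates.

The remaining sections are arranged as follows:
\begin{itemize}
\item In Section \ref{sec:stability} we derive damping from a uniform resolvent bound. A single weighted estimate covers Sobolev, Gevrey and analytic regularity.
\item In Section \ref{sec:neutral} we show that a failure of this bound forces growth like $\sqrt t$, and prove Theorem \ref{thm:general}.
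\item In Section \ref{sec:instability} we count the unstable eigenvalues of periodic profiles, describe the resonance chain and prove Theorem \ref{thm:summary}. We then show that $U=y+p(y)$ is unstable on all long tori for \emph{every} non-constant periodic $p$, whether or not $U$ is monotone.
\end{itemize}

\section{Global Stability and Space-Time Estimates}
\label{sec:stability}

Let $(U,\beta)$ be admissible. Equation \eqref{eq:main} decouples in $k$ and has real coefficients, so we only consider $k>0$. We use the variables $\tau=kt$ and $v=U(y)$, and regard
\begin{align*}
b=U',\qquad a=\beta/U',\qquad\gamma=\Gamma,\qquad w=\omega_k/U'
\end{align*}
as functions of $v$, where $\omega_k$ is the $k$-th Fourier coefficient of $\omega$. Then $\gamma'=a$, $0\leq\gamma\leq b$, and
\begin{align}
\label{eq:w}
\p_\tau w+iAw=0,\qquad A=v+aP^{-1},\qquad P=-\p_vb\,\p_v+k^2/b.
\end{align}
The operator $A$ is conjugate to the Rayleigh operator. The function $\phi=P^{-1}w$ is the stream function up to sign, and $be^{i\tau v}w$ is the $k$-th coefficient of $W$. Since $aP^{-1}$ is bounded on $L^2$, the group $S_k(\tau)=e^{-i\tau A}$ satisfies $\|S_k(\tau)\|\leq e^{C|\tau|}$.

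We write $\|\cdot\|$ for the $L^2$ norm and $(f,g)=\int fg$ for the bilinear pairing. With $D=-i\p_v$ and $\Lambda=(k^2+D^2)^{1/2}$, we equip $H^{\pm1}$ with the norms $\|f\|_\pm=\|\Lambda^{\pm1}f\|$. Uniformly for $k$ bounded away from zero, $P:H^1\to H^{-1}$ is an isomorphism and multiplication by $a$ is bounded on $H^1$. Under the same restriction the equation $P\phi=f$ gives $\|\Lambda^2P^{-1}f\|\leq C\|f\|$, and hence by duality
\begin{align}
\label{eq:elliptic}
\|P^{-1}f\|\leq C\|\Lambda^{-2}f\|.
\end{align}

The following lemma expresses that $\Lambda^{-1}$ is smooth with respect to $v$ in the sense of Kato \cite{Kat66}, whose method we follow in Lemma \ref{lem:spacetime}. Let $\C_+=\{\Im z>0\}$ and $R_z=(v-z)^{-1}$.

\begin{lem}
\label{lem:free}
For $f\in L^2$, $F\in L^2(\R;H^1)$ and $\epsilon>0$,
\begin{align}
\label{eq:smooth}
\int_\R\|e^{-i\tau v}f\|_-^2\,d\tau=\frac\pi k\|f\|^2,\qquad
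\Big\|\int_\R e^{i\tau v}F\,d\tau\Big\|^2\leq\frac\pi k\int_\R\|F\|_+^2\,d\tau,
\end{align}
\begin{align}
\label{eq:smoothres}
\int_\R\|R_{q+i\epsilon}f\|_-^2\,dq\leq\frac{2\pi^2}k\|f\|^2.
\end{align}
The operator $R_z:H^1\to H^{-1}$ is compact, has norm at most $\min(\frac\pi k,\frac1{k^2\Im z})$, and extends norm-continuously to $\overline{\C_+}$. For $v_0\in\R$ and $f,g\in H^1$,
\begin{align}
\label{eq:plemelj}
(R_{v_0}f,g)=\mathrm{p.v.}\!\int\frac{fg}{v-v_0}\,dv+i\pi f(v_0)g(v_0).
\end{align}
\end{lem}

\begin{proof}
The identity in \eqref{eq:smooth} follows from $\int(k^2+(\eta-\tau)^2)^{-1}d\tau=\pi/k$, and the inequality is its dual. Since $R_z=i\int_0^\infty e^{iz\tau}e^{-i\tau v}d\tau$, Plancherel's theorem gives \eqref{eq:smoothres}. The same formula shows that in Fourier space $\Lambda^{-1}R_z\Lambda^{-1}$ has the kernel
\begin{align*}
i\,1_{\xi>\eta}\,e^{iz(\xi-\eta)}(k^2+\eta^2)^{-1/2}(k^2+\xi^2)^{-1/2}.
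\end{align*}
Its Hilbert--Schmidt norm is at most $\pi/k$, and by dominated convergence it is continuous in this norm on $\overline{\C_+}$. The other bound holds because $|v-z|\geq\Im z$. Finally, \eqref{eq:plemelj} is Plemelj's formula for the integrable H\"older function $fg$.
\end{proof}

For $z\in\overline{\C_+}$ we define
\begin{align*}
\cH_z=P+R_za:H^1\to H^{-1}.
\end{align*}
This is a Fredholm operator of index zero, symmetric with respect to $(\cdot,\cdot)$, and it differs from $P$ by a small operator if $k$ or $\Im z$ is large. For $z\in\C_+$ we have $(A-z)^{-1}=P\cH_z^{-1}R_z$. By the analytic Fredholm theorem, the spectrum of $A$ in $\C_+$ therefore consists of isolated eigenvalues of finite multiplicity, located where $\cH_z$ has a kernel. Since $aP^{-1}$ is norm-continuous in $k$, so are their Riesz projections. In particular, such eigenvalues persist under small changes of $k$.

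The condition which replaces smallness is
\begin{align}
\tag{$\mathrm S_k$}
\cH_z\text{ is invertible for all }z\in\overline{\C_+},\text{ and }\sup_z\|\cH_z^{-1}\|<\infty.
\end{align}
The set of $k$ satisfying $(\mathrm S_k)$ is open. It contains all large $k$, with a uniform bound.

\begin{lem}
\label{lem:spacetime}
Assume $(\mathrm S_k)$, and let $\p_\tau w+iAw=F$, $w(0)=\win$. Then
\begin{align*}
\sup_{\tau\geq0}\|w(\tau)\|+\|w\|_{L^2(\R_+;H^{-1})}\leq C\big(\|\win\|+\|F\|_{L^2(\R_+;H^1)}\big).
\end{align*}
For a given profile, $C$ depends only on the bound in $(\mathrm S_k)$ and a lower bound for $k$.
\end{lem}

\begin{proof}
Let $\tilde f(z)=i\int_0^\infty e^{iz\tau}f(\tau)\,d\tau$ denote the Laplace transform. For large $\Im z$ the equation gives
\begin{align}
\label{eq:laplace}
\tilde\phi(z)=\cH_z^{-1}R_z\big(\win-i\tilde F(z)\big).
\end{align}
The right-hand side is analytic in $\C_+$ with values in $H^1$. By Lemma \ref{lem:free} and $(\mathrm S_k)$, its $L^2$ norms on horizontal lines are at most $C(\|\win\|+\|F\|_{L^2H^1})$. The Paley--Wiener theorem gives the same bound for $\|\phi\|_{L^2H^1}\approx\|w\|_{L^2H^{-1}}$. The bound for $\|w(\tau)\|$ then follows from \eqref{eq:smooth} and
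\begin{align}
\label{eq:duhamel}
e^{i\tau v}w(\tau)=\win+\int_0^\tau e^{isv}(F-ia\phi)(s)\,ds.
\end{align}
\end{proof}

Higher regularity follows by a commutator argument, as in \cite{Jia22}. We choose weights which vary so slowly that the commutator can be absorbed. This requires no localization of the coefficients.

\begin{thm}[Global stability]
\label{thm:stability}
If $(\mathrm S_k)$ holds for all $0<k\in\frac{2\pi}L\N$, then damping holds. If in addition $a$ and $b$ are $2\pi$-periodic and real analytic, then the Gevrey and analytic bounds stated in Theorem \ref{thm:summary} hold.
\end{thm}

\begin{proof}
Only finitely many frequencies are not large, so the constant in Lemma \ref{lem:spacetime} is uniform in $k$. Let $\Pi_j=1_{[j,j+1)}(D)$ and
\begin{align*}
\alpha_n=\max_{g\in\{a,a',b,1/b\}}\ \sup_{j\in\Z}\|\Pi_{j+n}\,g\,\Pi_j\|,\qquad n\in\Z.
\end{align*}
Here $g$ may be replaced by $\chi(D-n)g$, where $\chi\in C_c^\infty$ equals $1$ near $[-1,1]$. Hence $\alpha_n\leq C_N\langle n\rangle^{-N}$ for all $N$. In the periodic analytic case $\alpha_n$ is the modulus of an $n$-th Fourier coefficient and decays exponentially.

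For a continuous weight $m:\R\to[1,\infty)$ put
\begin{align*}
\Omega(r)=\sup_{|\xi-\xi'|\leq r}|\log m(\xi)-\log m(\xi')|,\qquad
\epsilon(m)=\sum_n\alpha_n\big(e^{\Omega(|n|)+2\Omega(1)}-1\big).
\end{align*}
Suppose at first that $m$ is bounded. Let $M=m(D+\tau)$, and write $g^M=MgM^{-1}$. On the range of $\Pi_j$, the operator $M^{\pm1}$ equals $m(j+\tau)^{\pm1}$ times an operator within distance $e^{\Omega(1)}-1$ of the identity. Thus $\|\Pi_{j+n}(g^M-g)\Pi_j\|$ is bounded by the $n$-th term of $\epsilon(m)$. Summing over the diagonals gives $\|g^M-g\|\leq\epsilon(m)$ for each of the four functions $g$. As $M$ commutes with $D$, it follows that
\begin{align*}
\|P^M-P\|_{H^1\to H^{-1}}+\|a^M-a\|_{H^1\to H^1}\leq C\epsilon(m).
\end{align*}
For small $\epsilon(m)$ this implies $\|(aP^{-1})^M-aP^{-1}\|_{H^{-1}\to H^1}\leq C\epsilon(m)$.

Since $e^{i\tau v}M=m(D)e^{i\tau v}$, the function $Mw$ solves
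\begin{align*}
(\p_\tau+iA)Mw=-i\big((aP^{-1})^M-aP^{-1}\big)Mw.
\end{align*}
We apply Lemma \ref{lem:spacetime}. The norm $\|Mw\|_{L^2H^{-1}}$ is finite because $m$ is bounded, so we may absorb the right-hand side if $\epsilon(m)\leq\epsilon_0$, where $\epsilon_0>0$ is independent of $k$. This gives
\begin{align}
\label{eq:weighted}
\sup_{\tau\geq0}\|m(D)e^{i\tau v}w\|+\|Mw\|_{L^2H^{-1}}\leq C\|m(D)\win\|.
\end{align}
By \eqref{eq:duhamel} and \eqref{eq:smooth} we also have
\begin{align*}
\Big\|\big[m(D)e^{i\tau v}w\big]_{\tau_1}^{\tau_2}\Big\|\leq C\|Mw\|_{L^2(\tau_1,\tau_2;H^{-1})}.
\end{align*}
Replacing $m$ by $\min(m,N)$ does not increase $\epsilon(m)$. By monotone convergence both estimates hence extend to unbounded weights, and $m(D)e^{i\tau v}w$ converges as $\tau\to\infty$.

For $m=(K^2+k^2+\xi^2)^{s/2}$ we have $\Omega(r)\leq s\log(1+r/K)$, so $\epsilon(m)\leq\epsilon_0$ for large $K$, uniformly in $k$. For $m=\exp(\rho(K^2+k^2+\xi^2)^{\theta/2})$ we have $\Omega(r)\leq\rho K^{\theta-1}r$. In the analytic case we thus get $\epsilon(m)\leq\epsilon_0$ if $\theta<1$ and $K$ is large, or if $\theta=1$ and $\rho$ is small. The parameter $K$ changes these norms only by constant factors, and multiplication by $b$ and $1/b$ is bounded in them by the commutator estimate. Summing over $k$ proves the bounds for $W$ and its convergence.

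Finally, $(k^2+\eta^2)(k^2+(\eta+\tau)^2)\geq k^4(1+t^2/4)$, and therefore
\begin{align}
\label{eq:orr}
\|\Lambda^{-j}w\|\leq Ck^{-2j}\langle t\rangle^{-j}\|\Lambda^je^{i\tau v}w\|,\qquad j=1,2.
\end{align}
The $k$-th coefficients of $u$ and $u_2$ have norms comparable to $\|w\|_-$ and $k\|\phi\|$. So \eqref{eq:orr} and \eqref{eq:elliptic} give the decay rates in \eqref{eq:damping}.
\end{proof}

\section{Neutral Modes and the Optimal Smallness Condition}
\label{sec:neutral}

We next study how $(\mathrm S_k)$ can fail. As the coefficients do not decay, the obstruction may lie at spatial infinity, and we use the standard device of limit operators. In the variable $v$, limit profiles are the limits of translates $(a_n,b_n)=(a,b)(\cdot+q_n)$. We mark the associated objects by $\infty$.

\begin{lem}
\label{lem:limit}
Condition $(\mathrm S_k)$ fails if and only if $\cH_z^\infty$ has a kernel for some limit profile and some $z\in\overline{\C_+}$. Moreover, the groups $S_k^n(\tau)$ of the translated profiles converge strongly to $S_k^\infty(\tau)$, and $\|S_k^\infty(\tau)\|\leq\|S_k(\tau)\|$.
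\end{lem}

\begin{proof}
Translation by $q_n$ conjugates $\cH_{q_n+z}$ to $\cH_z^n$, and $\cH_z^n\to\cH_z^\infty$ strongly. So a kernel of $\cH_z^\infty$ contradicts $(\mathrm S_k)$.

Conversely, suppose that $(\mathrm S_k)$ fails. After translating, we find $\|\phi_n\|_+=1$ and a bounded sequence $\sigma_n\geq0$ with $\cH^n_{i\sigma_n}\phi_n\to0$ in $H^{-1}$. Along a subsequence the profiles converge, $\sigma_n\to\sigma$ and $\phi_n\rightharpoonup\phi$. Then $a_n\phi_n\rightharpoonup a_\infty\phi$ in $H^1$, and by Lemma \ref{lem:free} we have $R_{i\sigma_n}a_n\phi_n\to R_{i\sigma}a_\infty\phi$ strongly in $H^{-1}$. Hence $\cH^\infty_{i\sigma}\phi=0$. If $\phi$ were zero, then $P_n\phi_n\to0$ in $H^{-1}$, contradicting $\|\phi_n\|_+=1$.

Finally, the identity $P_n^{-1}-P_\infty^{-1}=P_n^{-1}(P_\infty-P_n)P_\infty^{-1}$ shows that the uniformly bounded operators $a_nP_n^{-1}$ converge strongly. The Duhamel series of the groups thus converge strongly as well, and $\|S_k^n(\tau)\|=\|S_k(\tau)\|$.
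\end{proof}

For $v_0\in\R$ and $\phi\in H^1$ with $a(v_0)\phi(v_0)=0$, let
\begin{align*}
Q_{v_0}(\phi)=\int b|\phi'|^2+\frac{a|\phi|^2}{v-v_0}\,dv.
\end{align*}
Let $g$ be any bounded primitive of $a$. If $\phi(v_0)=0$, or if $g(v_0)=a(v_0)=0$, then
\begin{align}
\label{eq:square}
Q_{v_0}(\phi)=\int b\Big|\phi'-\frac{g\,\phi}{b\,(v-v_0)}\Big|^2+\frac{g(b-g)}{b\,(v-v_0)^2}|\phi|^2\,dv.
\end{align}
To see this, expand the square and integrate the term $-\frac g{v-v_0}(|\phi|^2)'$ by parts. When $\phi(v_0)=0$, the integrals converge by Hardy's inequality, and there is no boundary term since $|\phi|^2=o(|v-v_0|)$. Choosing $g=\gamma$, we find that
\begin{align}
\label{eq:positive}
Q_{v_0}(\phi)\geq0\qquad\text{whenever }\phi(v_0)=0.
\end{align}

If $a(v_0)=0$, then $Q_{v_0}$ is the form of the Schr\"odinger operator $-\p_y^2+\beta/(U-v_0)$, whose potential is smooth and tends to zero. By \eqref{eq:positive} this operator has at most one negative eigenvalue, counted with multiplicity. We denote the bottom of its spectrum by $-\kappa(v_0)^2$, with $\kappa(v_0)\geq0$.

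\begin{lem}
\label{lem:neutral}
For $v_0\in\R$ and $k>0$ the following are equivalent: $v_0$ is an eigenvalue of $A$; $\cH_{v_0}$ has a kernel; $a(v_0)=0$ and $k=\kappa(v_0)$. In this case the kernel is spanned by a real function $\phi_0$ with $\phi_0(v_0)\neq0$, and the eigenfunction $w_0=P\phi_0=-a\phi_0/(v-v_0)$ belongs to every $H^s$.
\end{lem}

\begin{proof}
If $Aw=v_0w$, then $a\phi/(v-v_0)=-w\in L^2$. Hence $a(v_0)\phi(v_0)=0$ and $\cH_{v_0}\phi=0$.

Next let $\cH_{v_0}\phi=0$ with $\phi\neq0$. By \eqref{eq:plemelj}, the imaginary part of $(\cH_{v_0}\phi,\bar\phi)=0$ gives $a(v_0)|\phi(v_0)|^2=0$. The real part then gives $Q_{v_0}(\phi)=-k^2\int|\phi|^2/b<0$. So $\phi(v_0)\neq0$ by \eqref{eq:positive}, and $a(v_0)=0$. Thus $\phi$ is an eigenfunction of the Schr\"odinger operator with eigenvalue $-k^2$, and $k=\kappa(v_0)$.

Finally, if $a(v_0)=0$ and $k=\kappa(v_0)$, the ground state $\phi_0$ lies in every $H^s$, and $AP\phi_0=v_0P\phi_0$.
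\end{proof}

At a neutral mode, the formal adjoint eigenfunction $\phi_0/(v-v_0)$ is not square integrable. This is the source of the growth found in \cite{LRWZ26}. We obtain a rate by testing the equation with a time-dependent regularization of this function.

\begin{thm}[Minimal growth]
\label{thm:gap}
If $(\mathrm S_k)$ fails, then
\begin{align}
\label{eq:gap}
\sqrt T\leq C\int_0^T\langle T-s\rangle^{-2}\|S_k(s)\|\,ds\qquad\text{for all }T\geq1.
\end{align}
\end{thm}

\begin{proof}
By Lemma \ref{lem:limit} we may pass to a limit profile and assume that $\cH_z$ has a kernel. If $\Im z>0$, then $\|S_k(s)\|\geq e^{s\Im z}$ and we are done. Otherwise we translate so that $z=0$, take $\phi_0,w_0$ from Lemma \ref{lem:neutral}, and set
\begin{align*}
g(s)=\phi_0\,\frac{1-e^{-i(T-s)v}}v.
\end{align*}
Then $g(T)=0$, and both $g$ and $vg$ are in $L^2$. We compute
\begin{align*}
(\p_s-iv)g=-i\phi_0,\qquad P^{-1}(ag)=-\phi_0+P^{-1}\big(e^{-i(T-s)v}w_0\big).
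\end{align*}
The transpose of $A$ is $v+P^{-1}a$. So every solution of \eqref{eq:w} satisfies
\begin{align*}
\frac d{ds}(w,g)=-i\big(w,P^{-1}(e^{-i(T-s)v}w_0)\big).
\end{align*}
By \eqref{eq:elliptic} and \eqref{eq:orr}, the right-hand side is at most $C\langle T-s\rangle^{-2}\|w(s)\|$. Integrating and taking the supremum over $\|\win\|=1$, we see that $\|g(0)\|$ is bounded by the right-hand side of \eqref{eq:gap}. It remains to note that
\begin{align*}
\frac1T\|g(0)\|^2=\int\phi_0^2\,\frac{4\sin^2(Tv/2)}{Tv^2}\,dv
\end{align*}
is positive, continuous in $T$, and tends to $2\pi\phi_0(0)^2>0$ as $T\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
The eigenvalues of $A$ are symmetric under complex conjugation. By Lemmas \ref{lem:limit} and \ref{lem:neutral}, the first hypothesis is thus equivalent to $(\mathrm S_k)$ for all frequencies of the torus, and Theorem \ref{thm:stability} applies.

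In the second case the growth follows from \eqref{eq:gap}. Some limit profile has an eigenfunction $w_0$ with eigenvalue in $\overline{\C_+}$, and $w_0$ lies in every $H^s$. For $\tau\geq0$ we have
\begin{align*}
\|S_k^n(\tau)w_0\|_-\to\|S_k^\infty(\tau)w_0\|_-\geq\|w_0\|_-.
\end{align*}
Using translates of $w_0$ as data gives the lower bound for the velocity.

Let $k'$ be the supremum of those $k$ for which $(\mathrm S_k)$ fails, with $k'=0$ if there are none. Lemmas \ref{lem:limit} and \ref{lem:neutral} give $k_*\leq k'$. If $k'>0$, then $(\mathrm S_{k'})$ fails by openness, so some limit profile has an eigenvalue at $k'$. No such eigenvalue can lie in $\C_+$, since it would persist for slightly larger $k$. Hence it is real, and $k'\leq k_*$ by Lemma \ref{lem:neutral}. Thus $k'=k_*$, which proves the last claim.
\end{proof}

\section{Instability for Long Tori and Resonance Chains}
\label{sec:instability}

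We now follow the eigenvalues as $k$ decreases past a neutral mode. The operator $\cH_z$ need not be differentiable up to the real axis, so we use a Lyapunov--Schmidt reduction which requires only continuity.

\begin{lem}
\label{lem:local}
Suppose that $a(0)=0$, $a'(0)\neq0$ and $\kappa=\kappa(0)>0$, and let $\phi_0$ be the neutral mode. There is a half-disc $B=\{z\in\overline{\C_+}:|z|\leq r\}$ such that the following holds for $k$ close to $\kappa$.
\begin{enumerate}
\item If $(\kappa-k)a'(0)<0$, then $A$ has exactly one eigenvalue in $B\cap\C_+$. It is algebraically simple and tends to $0$ as $k\to\kappa$. Otherwise there is none.
\item If $k=\kappa$, $z\in B\setminus\{0\}$ and $h\in H^{-1}$, then
\begin{align}
\label{eq:pole}
\cH_z^{-1}h=\frac\alpha z\phi_0+\chi,\qquad|\alpha|+\|\chi\|_+\leq C\|h\|_-,
\end{align}
where $\alpha\in\C$ and $\chi$ depend continuously on $(z,h)$.
\end{enumerate}
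\end{lem}

\begin{proof}
We write $\cH_{z,k}$ to display the dependence on $k$, and put $w_0=-a\phi_0/v\in H^1$. Then
\begin{align*}
\cH_{z,\kappa}\phi_0=w_0-R_z(vw_0)=-zR_zw_0.
\end{align*}
Let $X=\{\chi\in H^1:\chi(0)=0\}$, so that $H^1=\C\phi_0\oplus X$, and define
\begin{align*}
\cB_{z,k}:\C\times X\to H^{-1},\qquad\cB_{z,k}(\alpha,\chi)=-\alpha R_zw_0+\cH_{z,k}\chi.
\end{align*}
This family is norm-continuous on $\overline{\C_+}\times(0,\infty)$ and analytic in $z\in\C_+$. The operator $\cH_{0,\kappa}$ maps $X$ bijectively onto the annihilator of $\phi_0$. By \eqref{eq:plemelj}, the number $\nu=(R_0w_0,\phi_0)$ satisfies
\begin{align*}
\Im\nu=-\pi a'(0)\phi_0(0)^2\neq0.
\end{align*}
Hence $\cB_{z,k}$ is invertible at $(0,\kappa)$, and therefore also nearby.

Let $d=\kappa^2-k^2$, $(\mu,\chi_1)=\cB_{z,k}^{-1}(\phi_0/b)$ and $(\alpha,\chi_2)=\cB_{z,k}^{-1}h$. From
\begin{align*}
\cH_{z,k}(\zeta\phi_0+\chi)=\cB_{z,k}(\zeta z,\chi)-\zeta d\,\phi_0/b
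\end{align*}
we see that $\cH_{z,k}$ is invertible if and only if $z\neq d\,\mu(z,k)$, and that then
\begin{align}
\label{eq:grushin}
\cH_{z,k}^{-1}h=\frac\alpha{z-d\,\mu(z,k)}(\phi_0+d\,\chi_1)+\chi_2.
\end{align}
For $d=0$ this is \eqref{eq:pole}.

Pairing the equation for $(\mu,\chi_1)$ with $\phi_0$ gives $\mu_0:=\mu(0,\kappa)=-\nu^{-1}\int\phi_0^2/b$. So $\Im\mu_0$ has the sign of $-a'(0)$. We shrink the neighborhood until $|\mu-\mu_0|<\frac12|\Im\mu_0|$. For $d\neq0$, all zeros of $z-d\mu$ then lie in the disc $|z-d\mu_0|<\frac12|d\Im\mu_0|$. If $d\Im\mu_0<0$, this disc misses $B$. If $d\Im\mu_0>0$ and $d$ is small, it lies in the interior of $B$, and by Rouch\'e's theorem it contains exactly one zero, which is simple. By \eqref{eq:grushin} the resolvent of $A$ then has a simple pole with residue of rank one.
\end{proof}

Suppose now that $a$ and $b$ are $2\pi$-periodic. All limit profiles are then translates, and translation by $2\pi$ conjugates $\cH_z$ to $\cH_{z+2\pi}$. Let $N(k)$ be the number of eigenvalues of $A$ in $\C_+$ modulo $2\pi$, counted with algebraic multiplicity. The following is the periodic counterpart of the count in \cite{HMH14}.

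\begin{thm}[Number of unstable modes]
\label{thm:count}
Let $a,b$ be $2\pi$-periodic, and suppose that the zeros $v_1,\dots,v_J$ of $a$ in $[0,2\pi)$ are simple. If $k>0$ differs from all $\kappa(v_j)$, then
\begin{align*}
N(k)=-\sum_{j:\ \kappa(v_j)>k}\sgn a'(v_j).
\end{align*}
\end{thm}

\begin{proof}
Both sides vanish for large $k$. Fix $k_0>0$ and let $k$ be close to $k_0$. The imaginary parts of the eigenvalues are then uniformly bounded. Remove the half-discs of Lemma \ref{lem:local} around those $v_j$ for which $\kappa(v_j)=k_0$. By Lemma \ref{lem:neutral}, continuity and periodicity, the rest of a thin strip along the real axis contains no eigenvalues. The number of eigenvalues outside the half-discs is therefore finite, and it is constant near $k_0$ by the continuity of Riesz projections. By Lemma \ref{lem:local}, each half-disc changes $N$ by $-\sgn a'(v_j)$ as $k$ decreases through $k_0$.
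\end{proof}

We apply this to (E) and (M). Both are admissible, with $\Gamma=c(1+\cos y)$. The functions $a$ and $b$ are $2\pi$-periodic and analytic, $a$ is odd and $b$ is even. The zeros of $a$ are the points of $\pi\Z$. They are simple, and $a'(0)<0$.

\begin{lem}
\label{lem:sine}
For \textup{(E)} and \textup{(M)} we have $\kappa(\pi)=0$, $k_*=\kappa(0)>0$ and
\begin{align}
\label{eq:kstar}
\frac{\pi c}2\cdot\frac{1-4c/3}{1+2c}\leq k_*\leq\frac{\pi c}2.
\end{align}
For $k=k_*$ the eigenvalues of $A$ in $\overline{\C_+}$ are the points $2\pi n$. For $0<k<k_*$ they are $2\pi n+i\sigma(k)$ with $\sigma(k)>0$, and they are algebraically simple.
\end{lem}

\begin{proof}
Since $\gamma(\pi)=0$, formula \eqref{eq:square} with $g=\gamma$ shows that $Q_\pi\geq0$ on all of $H^1$. For $v_0=0$ we use \eqref{eq:square} with $g=\gamma-\gamma(0)\leq0$ and
\begin{align*}
\phi(v)=\exp\Big(\int_0^v\frac{g(v')}{b(v')v'}\,dv'-\epsilon|v|\Big)\leq e^{-\epsilon|v|}.
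\end{align*}
The first term in \eqref{eq:square} is at most $\epsilon\|b\|_{L^\infty}$. The second is bounded above by a negative constant for $\epsilon\leq1$. Hence $\kappa(0)>0$.

Next we write the potential as
\begin{align*}
-\frac{c\sin y}U=-\frac{c\sin y}y+V_1,\qquad V_1=\frac{c\sin y\,(U-y)}{yU}\geq0.
\end{align*}
Since $U/y\geq\frac34$, we have $\int V_1\leq\frac43\pi c^2$. With the unitary Fourier transform in $y$, and any $k>0$,
\begin{align*}
c\int\frac{\sin y}y|\psi|^2=\frac c2\iint_{|\eta-\eta'|\leq1}\hat\psi(\eta)\overline{\hat\psi(\eta')}\leq\frac c2\|\hat\psi\|_{L^1}^2\leq\frac{\pi c}{2k}\int|\psi'|^2+k^2|\psi|^2.
\end{align*}
Applied to the ground state with $k=k_*$, this gives $k_*\leq\pi c/2$. Testing with $e^{-k_*|y|}$ gives
\begin{align*}
0\leq2k_*-2c\arctan\frac1{2k_*}+\frac43\pi c^2\leq2k_*-\pi c+4ck_*+\frac43\pi c^2,
\end{align*}
which is the lower bound in \eqref{eq:kstar}.

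Lemma \ref{lem:neutral} identifies the real eigenvalues. We saw in the proof of Theorem \ref{thm:general} that there are no eigenvalues in $\C_+$ for $k=k_*$. For $k<k_*$, Theorem \ref{thm:count} gives $N(k)=1$. The map $w\mapsto\overline{w(-\cdot)}$ anticommutes with $A$, so the spectrum is invariant under $z\mapsto-\bar z$. The eigenvalue therefore has real part in $\pi\Z$. Modulo $2\pi$ it is continuous in $k$ and tends to $0$ as $k\uparrow k_*$, so its real part lies in $2\pi\Z$.
\end{proof}

We can now describe the dynamics at and above the critical length. Let $\widehat W(t,k,\eta)$ denote the Fourier transform of $W$ with respect to $(x,v)$.

\begin{thm}[Resonance chains]
\label{thm:chain}
Consider \textup{(E)} or \textup{(M)}, and let $\tau\geq0$.
\begin{enumerate}
\item If $0<k<k_*$ and $\sigma=\sigma(k)$, then $\|S_k(\tau)\|\approx e^{\sigma\tau}$. There are a non-zero real analytic function $\Phi\in L^2(\R)$ and a bounded surjective linear map $\win\mapsto\Theta\in L^2(\R/\Z)$ such that
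\begin{align}
\label{eq:chain}
\sup_{t\geq0}\big\|\widehat W(t,k,\eta)-e^{\sigma kt}\,\Theta(\eta)\,\Phi(\eta-kt)\big\|_{L^2_\eta}\leq C\|\win\|.
\end{align}
\item If $k=k_*$, then $\|S_k(\tau)\|\approx\langle\tau\rangle^{1/2}$.
\end{enumerate}
\end{thm}

At the resonant times $t_j=j/k$, estimate \eqref{eq:chain} gives
\begin{align*}
\|\widehat W(t_j,k,\cdot)\|_{L^2(|\eta-j|\leq1/2)}=e^{\sigma j}\|\Theta\Phi\|_{L^2(-1/2,1/2)}+O(1).
\end{align*}
The coefficient of $e^{\sigma j}$ is positive for an open dense set of data, which includes data with compact Fourier support. This is the cascade discovered in \cite{DZ19}. The proof shows that it is a superposition of the translates of a single eigenfunction.

\begin{proof}
Let $z_n=2\pi n+i\sigma$, where $\sigma=0$ if $k=k_*$. Let $\phi_0$ span the kernel of $\cH_{z_0}$, and put $\phi_n=\phi_0(\cdot-2\pi n)$ and $w_n=P\phi_n=-a\phi_n/(v-z_n)$. The potential $\beta/(U-z_0)$ tends to zero, so $\phi_0$ and $w_0$ decay exponentially. In particular,
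\begin{align}
\label{eq:bessel}
\sum_n|(w_n,f)|^2\leq C\|f\|^2,\qquad\Big\|\sum_nc_nw_n\Big\|^2\leq C\sum_n|c_n|^2.
\end{align}

Let first $k<k_*$. The function $g_n=\phi_n/(v-z_n)$ is an eigenfunction of the transpose $v+P^{-1}a$ with eigenvalue $z_n$, and the $g_n$ also satisfy \eqref{eq:bessel}. Since the eigenvalues are simple, the functionals $\ell_n(f)=(f,g_n)/(w_0,g_0)$ are well defined, $\ell_n(w_m)=\delta_{nm}$, and $f\mapsto\ell_n(f)w_n$ is the Riesz projection at $z_n$. Hence $\Pi f=\sum_n\ell_n(f)w_n$ is a bounded projection, and
\begin{align}
\label{eq:unstablepart}
S_k(\tau)\Pi\win=e^{\sigma\tau}\sum_n\ell_n(\win)e^{-2\pi in\tau}w_n.
\end{align}

We claim that $S_k(\tau)(1-\Pi)$ is uniformly bounded. If $\Pi\win=0$, then $\tilde\phi(z)=\cH_z^{-1}R_z\win$ has no poles in $\C_+$. Fix $r>0$ with $3r<\min(\sigma,\pi)$. Outside the discs $|z-z_n|<r$, the norm of $\cH_z^{-1}$ is uniformly bounded, by periodicity and compactness. Inside such a disc, Cauchy's formula gives
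\begin{align*}
\|\tilde\phi(z)\|_+^2\leq C\iint_{2r<|z'-z_n|<3r}\|R_{z'}\win\|_-^2,
\end{align*}
where we integrate with respect to area. Summing over $n$ and using \eqref{eq:smoothres}, we bound the $L^2$ norm of $\tilde\phi$ on every horizontal line by $C\|\win\|$. The claim follows as in Lemma \ref{lem:spacetime}.

Together with \eqref{eq:bessel} and \eqref{eq:unstablepart}, this gives $\|S_k(\tau)\|\approx e^{\sigma\tau}$. Multiplying \eqref{eq:unstablepart} by $be^{i\tau v}$ and taking the Fourier transform yields \eqref{eq:chain}, with $\Phi=\widehat{bw_0}$ and $\Theta(\eta)=\sum_n\ell_n(\win)e^{-2\pi in\eta}$.

Now let $k=k_*$ and $T\geq1$. The inverse $\cH_z^{-1}$ is bounded on each half-plane $\Im z\geq\epsilon>0$. By the Paley--Wiener theorem, \eqref{eq:laplace} is therefore valid on the line $z=q+i/T$. For $q\in I_n=[2\pi n-\pi,2\pi n+\pi)$ we write
\begin{align*}
\tilde\phi(z)=\frac{\alpha(z)}{z-z_n}\phi_n+\chi(z),\qquad|\alpha(z)|+\|\chi(z)\|_+\leq C\|R_z\win\|_-,
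\end{align*}
using \eqref{eq:pole} near $z_n$ and $\alpha=0$ elsewhere. The Laplace transform of $w-e^{-i\tau v}\win$ is $-R_za\tilde\phi$. Since $-a\phi_n=(v-z)w_n+(z-z_n)w_n$, it equals
\begin{align*}
\frac{\alpha(z)}{z-z_n}w_n+R_zF(z),\qquad F=\alpha w_n-a\chi.
\end{align*}
By \eqref{eq:smoothres}, both $\|\alpha\|_{L^2_q}$ and $\|F\|_{L^2_qH^1}$ are at most $C\|\win\|$. Also $\int_{I_n}|z-z_n|^{-2}dq\leq\pi T$. We pair with $f\in L^2$ and invert the Laplace transform at time $T$, where $|e^{-izT}|=e$. This gives
\begin{align*}
|(w(T)-e^{-iTv}\win,f)|
&\leq C\sqrt T\sum_n\|\alpha\|_{L^2(I_n)}|(w_n,f)|+C\int\|F\|_+\|R_zf\|_-\,dq\\
&\leq C\sqrt T\,\|\win\|\|f\|,
\end{align*}
by \eqref{eq:bessel} and \eqref{eq:smoothres}. Thus $\|S_k(T)\|\leq C\sqrt T$.

For the lower bound we split the integral in \eqref{eq:gap} at $T-s=K$. For $T-s\leq K$ we use $\|S_k(s)\|\leq e^{CK}\|S_k(T)\|$, and otherwise the upper bound just proved. Hence
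\begin{align*}
\sqrt T\leq Ce^{CK}\|S_k(T)\|+CK^{-1}\sqrt T,
\end{align*}
and it suffices to choose $K$ large.
\end{proof}

It remains to compute the factor gained at each resonance.

\begin{lem}
\label{lem:rate}
For \textup{(E)} and \textup{(M)} we have, with absolute constants,
\begin{align*}
\sigma(k)&=\log\frac{\pi c}{2k}+O\Big(\frac c{\sqrt k}\Big)&&\text{if }Cc^2\leq k<k_*,\\
k\sigma(k)&=k\log\frac{\pi c}{2k}+O(c^{3/2})&&\text{if }0<k<k_*.
\end{align*}
\end{lem}

\begin{proof}
Here we define $\Lambda$ and the norms $\|\cdot\|_\pm$ in the variable $y$. With $\sigma=\sigma(k)$, the operator $\Lambda^2+V$ has a kernel, where
\begin{align*}
V=-\frac{c\sin y}{U-i\sigma}=V_0+V_1,\qquad V_0=-\frac{c\sin y}{y-i\sigma},\qquad V_1=\frac{c\sin y\,(U-y)}{(y-i\sigma)(U-i\sigma)}.
\end{align*}
We have $\|V_1\|_{L^1}\leq Cc^2/(1+\sigma)$, and $\int V_0=-\pi ce^{-\sigma}$ as an improper integral. Thus $V_0=-\pi ce^{-\sigma}\delta_0+E'$, where $E(y)=-\int_y^{\pm\infty}V_0$ for $\pm y>0$. Integrating by parts if $|y|+\sigma\geq1$, and using $|V_0|\leq c$ otherwise, we find $|E|\leq Cc/(1+|y|+\sigma)$. Since $\|\psi\|_{L^\infty}^2\leq\frac1{2k}\|\psi\|_+^2$, it follows that
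\begin{align*}
\|E'+V_1\|_{H^1\to H^{-1}}\leq C(\epsilon+\epsilon^2),\qquad\epsilon=\frac c{\sqrt{k(1+\sigma)}}.
\end{align*}
As $\|\delta_0\|_-^2=\frac1{2k}$, the operator $\Lambda^{-1}(\Lambda^2-\pi ce^{-\sigma}\delta_0)\Lambda^{-1}$ is self-adjoint with spectrum $\{1,1-\frac{\pi c}{2k}e^{-\sigma}\}$. If $\epsilon$ is below a small absolute constant, the existence of a kernel therefore forces $|1-\frac{\pi c}{2k}e^{-\sigma}|\leq C\epsilon$. This gives the first formula. For such $\epsilon$ it also gives the second, because $k\epsilon\leq c\sqrt k\leq Cc^{3/2}$. For larger $\epsilon$ we have $k(1+\sigma)\leq Cc^2$. Then $k\sigma$ and $0\leq k\log\frac{\pi c}{2k}\leq C\sqrt{ck}$ are both $O(c^{3/2})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:summary}]
The statements on $k_*$, on $L_*$ and on the eigenvalues follow from \eqref{eq:positive} and Lemmas \ref{lem:sine} and \ref{lem:rate}. By the proof of Theorem \ref{thm:general}, $(\mathrm S_k)$ holds for all $k>k_*$. So Theorem \ref{thm:stability} gives the first part, and Lemma \ref{lem:spacetime} bounds all frequencies $k>k_*$ uniformly on any fixed torus. Theorem \ref{thm:chain} applies to the finitely many remaining frequencies. For $L=L_*$, the eigenfunction with eigenvalue $0$ gives a smooth stationary solution.
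\end{proof}

Our last result shows that instability on long tori is not a special feature of the sine. The proof is a long-wave analysis in the spirit of Drazin and Howard \cite{DH62}. The integral $\int(U-z)^{-2}dy$ which governs it also appears in the criterion of Rosenbluth and Simon \cite{RS64}.

\begin{thm}[Instability of all periodic perturbations]
\label{thm:periodic}
Let $U=y+p(y)$ and $\beta=U''$, where $p\in C^2(\R)$ is real, $2\pi$-periodic and non-constant. Then there is a smallest $n\geq1$ with $d_n:=-n\int_0^{2\pi}e^{-inU}dy\neq0$. For all sufficiently small $k>0$ the Rayleigh operator has an eigenvalue $z$ with
\begin{align*}
\Im z=\frac1n\log\frac{|d_n|}{2k}+O\Big(\frac1{\log(1/k)}\Big).
\end{align*}
In particular, \eqref{eq:main} is exponentially unstable for all sufficiently large $L$.
\end{thm}

\begin{proof}
If all $d_n$ vanished, $U$ would preserve Lebesgue measure on $\R/2\pi\Z$. It could then have no critical point, since near such a point a short interval would have a much longer preimage. So $U$ would be a measure preserving diffeomorphism of degree one. This means $U'=1$, which is excluded.

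Let $|\Re z|\leq2\pi$, let $\sigma=\Im z$ be large, and put $V=U''/(U-z)$. The identity $\sum_{j\in\Z}(s+2\pi j)^{-2}=-\sum_{l\geq1}le^{-ils}$, valid for $\Im s<0$, gives
\begin{align*}
I(z):=\int_\R\frac{dy}{(U-z)^2}=\sum_{l\geq1}d_le^{ilz}=d_ne^{inz}\big(1+O(e^{-\sigma})\big).
\end{align*}
The functions
\begin{align*}
h_\pm(y)=(U(y)-z)\int_y^{\pm\infty}\frac{dy'}{(U(y')-z)^2}
\end{align*}
satisfy $h_\pm'=(U'h_\pm-1)/(U-z)$, $h_\pm''=Vh_\pm$ and $h_+-h_-=(U-z)I(z)$. For $\pm y\geq0$ the integral equals $(y-z)^{-1}+O(|y-z|^{-2})$, because $p$ is bounded. Hence $h_\pm=1+O(1/\sigma)$ there. Define $h=h_\pm/h_\pm(0)$ for $\pm y\geq0$. Then $h$ is Lipschitz, $h=1+O(1/\sigma)$ and
\begin{align*}
h''=Vh+J\delta_0,\qquad J=\frac{h_+'(0)}{h_+(0)}-\frac{h_-'(0)}{h_-(0)}=\frac{I(z)}{h_+(0)h_-(0)}.
\end{align*}

For $\psi=hF$ with $F\in H^1$, Rayleigh's equation $-\psi''+k^2\psi+V\psi=0$ is therefore equivalent to
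\begin{align*}
\mathcal QF=JF(0)\delta_0,\qquad\mathcal Q=-\p_yh^2\p_y+k^2h^2.
\end{align*}
Uniformly in $k$, we have $\|\mathcal Q-\Lambda^2\|_{H^1\to H^{-1}}=O(1/\sigma)$, with the norms again taken in $y$. Thus $(\mathcal Q^{-1}\delta_0)(0)=\frac1{2k}(1+O(1/\sigma))$, and this quantity is analytic in $z$. A non-zero solution exists if $J\cdot(\mathcal Q^{-1}\delta_0)(0)=1$. This condition has the form
\begin{align}
\label{eq:dispersion}
d_ne^{inz}\big(1+\varepsilon(z,k)\big)=2k,
\end{align}
where $\varepsilon$ is analytic in $z$ and $|\varepsilon|\leq C/\sigma$.

Choose $z_k$ with $d_ne^{inz_k}=2k$ and $|\Re z_k|\leq\pi$. On the circle $|z-z_k|=K/\log(1/k)$ we have, for small $k$,
\begin{align*}
|d_ne^{inz}-2k|\geq\frac{Kk}{\log(1/k)},\qquad|d_ne^{inz}\varepsilon|\leq\frac{Ck}{\log(1/k)},
\end{align*}
with $C$ independent of $K$. For $K>C$, Rouch\'e's theorem gives a solution of \eqref{eq:dispersion} inside the circle. The corresponding eigenfunction is $-V\psi\in L^2$.
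\end{proof}

For (E) we have $d_1=2\pi J_1(c)>0$, where $J_1$ is the Bessel function. So for each fixed $c$ the factor gained per resonance is $e^{\sigma(k)}\sim\pi J_1(c)/k$ as $k\to0$. For small $c$, Lemma \ref{lem:rate} shows that the largest growth rate over all tori is $\frac{\pi c}{2e}+O(c^{3/2})$.

We close with the limits of these results. For a general profile, Theorem \ref{thm:general} identifies the first length at which damping fails, but does not assert that it fails for all larger lengths; the terms in Theorem \ref{thm:count} can have opposite signs. For $c\geq1$ the flow $y+c\sin y$ is not bilipschitz, and only Theorem \ref{thm:periodic} applies. Finally, all our results are linear. We do not know whether nonlinear inviscid damping holds for (E) in the whole range $L<L_*$.

\end{document}
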